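# Spin-coherent solitons in the quantum Heisenberg chain: energy distribution, stability and lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy variance $\Omega_1+\Omega_2$ of a spin-coherent state has been proposed as a test of the classical description of Heisenberg models. For the soliton of the isotropic ferromagnetic chain we replace this test by theorems on the exact quantum evolution. The spin $S$ is arbitrary and fixed, and the only large parameter is the soliton width $\Gamma$. The energy is asymptotically Gaussian with variance $\Omega_1$ alone, although $\Omega_2$ is of the same order. If the momentum lies inside the first Brillouin zone, the soliton keeps its shape for all times, and the mean magnetization follows the classical solution for $t\ll\Gamma^{5/2}$. For $S=\frac12$ this holds for every soliton, the scale $\Gamma^{5/2}$ is sharp, and we find the law of spreading. For arbitrary spin and momentum the shape survives for $t\ll\Gamma^3$.

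## 1 Introduction

At long wavelengths the classical ferromagnetic chain obeys the Landau–Lifshitz equation, which is integrable (Takhtajan 1977) and has pulse solitons (Tjon and Wright 1977, Kosevich *et al.* 1990).

For $S=\frac12$ their quantum counterparts are many-magnon bound states (Bethe 1931, Ovchinnikov 1967). This correspondence has been studied in detail for eigenstates (Sutherland 1995, Dhar and Shastry 2000, Miao *et al.* 2021). Wave packets of bound states have been followed numerically (Wöllert and Honecker 2012, Vlijm *et al.* 2015). For $S\ge1$ the Heisenberg chain has no Bethe ansatz solution.

Products of spin-coherent states provide localized states for any $S$ (Radcliffe 1971, Balakrishnan and Bishop 1985). Schliemann and Mertens (1998), cited below as SM, wrote their energy variance as $\Omega_1+\Omega_2$, where $\Omega_1=\frac S2\sum_x|\dot{\vec s}_x|^2$ comes from the classical motion. They took the smallness of $\sqrt{\Omega_2}$ relative to the energy as a criterion for the ansatz. Schliemann (2015) extended the expansion to general operator products.

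Such formulas say little about later times. For a soliton $\Omega_2\sim\Gamma^{-3}$, so the Duhamel bound $t\sqrt{\Omega_2}$ is useful only for $t\ll\Gamma^{3/2}$. This is less than the internal period of the soliton, which is of order $\Gamma^2$. The rigorous dynamical results known to us concern mean-field or large-spin limits on the classical time scale (Moser *et al.* 1999, Fröhlich *et al.* 2007), or two magnons (Kwaśnicki *et al.* 2026).

Here we treat the soliton at fixed $S$, far beyond the classical time scale. We determine its limiting energy distribution (Theorem 1), prove stability of its shape and trajectory (Theorems 2 and 3), and find its lifetime for $S=\frac12$ (Theorem 4).

The method is a quantum version of the energy–momentum argument (Grillakis *et al.* 1987), based on completing a square (Bogomolny 1976). It uses interparticle distances, as in work on droplet states (Nachtergaele *et al.* 2007, Fischbacher and Stolz 2013). For $S\ge1$ the main obstacle is one identified by Haldane (1986): the classical momentum is defined modulo $4\pi S$, but the lattice conserves it only modulo $2\pi$. Spreading through fluctuations of conserved quantities is familiar from the attractive Bose gas (Lai and Haus 1989).

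## 2 Coherent states

We consider
$$H=\sum_{x\in\mathbb Z}h_x,\qquad h_x=S^2-\vec S_x\cdot\vec S_{x+1},$$
on the Hilbert space built on the state with all spins up. Put $n_x=S-S^z_x$. The magnon number $N=\sum_xn_x$ and the translation $T$, which moves magnons one site to the left, commute with $H$.

We realize each spin as the symmetric part of $\nu=2S$ spins $\frac12$. The chain then becomes a ladder with $\nu$ legs, and physical states are symmetric on each rung. Let $H_l,N_l,T_l$ be the spin-$\frac12$ Hamiltonian, magnon number and translation of leg $l$. They commute with one another.

Fix $p\in(0,\pi]$; negative $p$ is obtained by reflection. Set
$$r=\sin^2\tfrac p2,\qquad M=2r\Gamma,\qquad v=\frac{\nu\sin p}{M},\qquad \omega=\frac{\nu(1-\cos p)}{M^2}.$$
The Tjon–Wright soliton with velocity $v$ and frequency $\omega$ is the spin direction of the unit spinor
$$\zeta(z)=\Big(\cos\tfrac p2-i\sin\tfrac p2\tanh z,\ \ \sin\tfrac p2\;e^{iz\cot(p/2)}\operatorname{sech}z\Big),\qquad z=x/\Gamma .$$
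Its magnon density per leg is $\rho(z)=r\operatorname{sech}^2z$. Differentiation gives
$$\langle\zeta,\zeta'\rangle=0,\qquad|\zeta'|^2=\operatorname{sech}^2z,\qquad\bar\zeta_\downarrow\zeta_\downarrow'=\rho\,(i\cot\tfrac p2-\tanh z).$$

The coherent state is $\Psi=\bigotimes_x\tilde\zeta_x^{\otimes\nu}$. Here $\tilde\zeta_x=e^{\mp ip/2}\zeta(x/\Gamma)$, with the upper sign for $x<0$, so that the factors tend to spin up at both ends. We write $\langle\cdot\rangle_t$ for expectations in $\Psi_t=e^{-itH}\Psi$. Limits refer to $\Gamma\to\infty$. Constants may depend on $S$ and $p$, but never on $\Gamma$ or $t$.

For integer $k$,
$$\langle e^{i\beta N_1}T_1^k\rangle_0=e^{ikp}\prod_x\big\langle\zeta(\tfrac x\Gamma),\,e^{i\beta n}\zeta(\tfrac{x+k}\Gamma)\big\rangle .$$
Up to terms of third order in $(\beta,k/\Gamma)$, which decay exponentially in $z$, the logarithm of a factor is
$$i\beta\rho-\tfrac12\beta^2\rho(1-\rho)+\tfrac{i\beta k}{\Gamma}\,\bar\zeta_\downarrow\zeta_\downarrow'-\tfrac{k^2}{2\Gamma^2}|\zeta'|^2 .$$
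The energy of a bond on one leg is $\frac12(1-|\langle\tilde\zeta_x,\tilde\zeta_{x+1}\rangle|^2)$. Summing over $x$ we find
$$\langle H_1\rangle_0=\Gamma^{-1}+O(\Gamma^{-2}),\qquad\langle N_1\rangle_0=M+O(1),\qquad\langle T_1\rangle_0=e^{ip}+O(\Gamma^{-1}).\tag{1}$$

Write $T_l=e^{i(p+\theta_l)}$ with $\theta_l\in(-\pi,\pi]$, so that $\langle\theta_l^2\rangle_0=O(\Gamma^{-1})$. Taking $k=O(\Gamma^{1/2})$ and $\beta=O(\Gamma^{-1/2})$ above shows that $(\Gamma^{1/2}\theta_l,\ \Gamma^{-1/2}(N_l-M))$ converges in law to a centred Gaussian with covariance
$$\begin{pmatrix}2&\sin p\\ \sin p&2r-\frac43r^2\end{pmatrix}.\tag{2}$$

Inserting $\dot{\vec s}=-v\,\partial_x\vec s+\omega\,\vec e_z\times\vec s$ into the general formula of SM gives, to leading order,
$$\Omega_1=\frac{\nu^3}{\Gamma^3}\Big(\frac1{2r}-\frac13\Big),\qquad\Omega_2=\frac{\nu^2}{3\Gamma^3}.\tag{3}$$
This value of $\Omega_1$ is also the variance of $v\sum_l\theta_l-\omega N$ computed from (2). It agrees with the closed form printed in SM for $v=0$, but differs from it for moving solitons.

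From now on $\Psi$ is projected onto $|N-\nu M|\le\nu M/2$ and renormalized. Since $N$ is a sum of independent bounded variables, this changes the state and the expectations below by $O(e^{-c\Gamma})$.

## 3 Time-dependent variational bound

The compression of a leg spin to the symmetric subspace is $\vec S_x/\nu$. For physical states $\phi,\psi$ it follows that
$$\langle\phi,H\psi\rangle=\nu\sum_l\langle\phi,H_l\psi\rangle=\nu^2\langle\phi,H_1\psi\rangle.\tag{4}$$
Thus $\langle H_1\rangle_t$ is conserved, and so is $\langle N_1\rangle_t=\langle N\rangle_t/\nu$.

Given all $n_x$, the occupations $n_{x,1}$ of leg 1 are independent with means $n_x/\nu$. Doob's inequality therefore gives, at all times,
$$\langle\Delta^2\rangle_t\le C\Gamma,\qquad\langle(N_1-M)^2\rangle_t\le C\Gamma,\qquad\Delta=\sup_x\Big|\sum_{y\le x}\big(n_{y,1}-\tfrac{n_y}\nu\big)\Big|.\tag{5}$$

Let $x_1<\dots<x_{N_1}$ be the magnon positions on leg 1, and let $y_j=x_{j+1}-x_j-1\ge0$ be the gaps. The other legs are spectators. For $0\le j\le N_1$ define the commuting partial shifts
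$$(\sigma_j\psi)(x_1,\dots,x_{N_1})=\psi(x_1,\dots,x_j,\,x_{j+1}+1,\dots,x_{N_1}+1).$$
Then $\sigma_0=T_1$ and $\sigma_{N_1}=1$. In the coordinates $(x_1,y)$, every other $\sigma_j$ replaces the argument $y_j$ by $y_j+1$.

The form of $H_1$ is half the sum of the squared differences of $\psi$ over all allowed hops. Each hop of the $j$-th magnon occurs exactly once among the values of $(\sigma_{j-1}-\sigma_j)\psi$. Hence
$$H_1=\tfrac12\sum_j(\sigma_{j-1}-\sigma_j)^*(\sigma_{j-1}-\sigma_j).$$
These differences add up to $T_1-1$. With $d_j=\sigma_{j-1}-\sigma_j-\lambda$ we obtain
$$\mathcal B_1:=\tfrac12\sum_{j=1}^{N_1}d_j^*d_j=H_1+\tfrac12|\lambda|^2N_1-\operatorname{Re}\bar\lambda(T_1-1).\tag{6}$$
Here $\lambda$ may be a number or a function of $T_1$ and $N_1$. The choice $\lambda=(T_1-1)/N_1$ recovers Bethe's bound-state energy $(1-\operatorname{Re}T_1)/N_1$ as a lower bound on $H_1$.

We choose the number $\lambda=(e^{ip}-1)/M$, for which $|\lambda|^2M=2/\Gamma$. The right side of (6) then vanishes at the classical values in (1). Its only term without a conserved expectation is $T_1$, which is controlled in Appendix A.

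**Proposition.** *Define*
$$\delta_t=\begin{cases}\Gamma^{-1}&\text{if }S=\frac12\text{ or }2Sp<\pi,\\ (1+|t|)^{1/3}\,\Gamma^{-1}&\text{otherwise.}\end{cases}$$
*Then $|\langle T_1\rangle_t-e^{ip}|\le C\delta_t$ for all $t$.*

Together with (1) and (6), this gives the basic estimate
$$\Gamma\langle\mathcal B_1\rangle_t+\langle|T_1-e^{ip}|^2\rangle_t\le C\delta_t.\tag{7}$$

We also need a pointwise form. Put
$$a_j=e^{ip}-j\lambda,\qquad b_j=\sigma_j-a_j=(T_1-e^{ip})-\sum_{k\le j}d_k,$$
and let $m=\max_j|b_j\Psi_t|$, the maximum being taken at each configuration. Since $N_1\le C\Gamma$, the Cauchy–Schwarz inequality and (7) give
$$\|m\|^2\le C\delta_t.\tag{8}$$

Finally, the current carried by the $j$-th magnon is $J_j=\operatorname{Im}(\overline{\sigma_j\psi}\,\sigma_{j-1}\psi)$. Because $\operatorname{Im}\bar a_j\lambda=\sin p/M$ for every $j$,
$$J_j=\frac{\sin p}{M}|\psi|^2+\operatorname{Im}\big(\lambda\,\overline{b_j\psi}\,\psi+\overline{\sigma_j\psi}\,d_j\psi\big).\tag{9}$$

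## 4 Application to solitons

### (i) Energy distribution

**Theorem 1.** *For every $S$ and $p$, the distribution of $(H-\nu^2/\Gamma)/\sqrt{\Omega_1}$ in $\Psi$ converges to the standard normal law.*

*Proof.* Write $T=e^{i(\nu p+\Theta)}$ with $\Theta\in(-\pi,\pi]$, and set
$$\tilde H=H-\nu^2/\Gamma-v\Theta+\omega(N-\nu M).$$
We have
$$\operatorname{Re}\bar\lambda(T_l-1)=\frac2\Gamma+\frac{\sin p}M\theta_l+O\Big(\frac{\theta_l^2}\Gamma\Big),\qquad\Big|\Theta-\sum_l\theta_l\Big|\le C\sum_l\theta_l^2.$$
By (4) and (6), between physical states $\tilde H$ therefore equals $\nu\sum_l\mathcal B_l$ plus a function of the $\theta_l$ bounded by $C\Gamma^{-1}\sum_l\theta_l^2$.

The vectors $e^{-is\tilde H}\Psi$ and $\Psi_s$ differ by a unitary function of $T$ and $N$, which commutes with $\mathcal B_l$ and $T_l$. So (7) and Cauchy–Schwarz give
$$|\langle\Psi,\tilde He^{-is\tilde H}\Psi\rangle|\le C\Gamma^{-1}\sqrt{\delta_0\delta_s}.$$
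Integrating up to $s=k\Gamma^{3/2}$, for fixed $k$, yields $\langle e^{-ik\Gamma^{3/2}\tilde H}\rangle_0=1+O(\Gamma^{-1/4})$. Hence $\Gamma^{3/2}\tilde H\to0$ in probability. The operators $H,T,N$ commute, and $\Theta=\sum_l\theta_l$ with probability tending to one. The claim now follows from (2) and (3). ∎

Thus $\Omega_2$ is carried entirely by rare large deviations. For $S=\frac12$ and $v=0$ the variance $\Omega_1+\Omega_2$ is three times that of the limit law.

### (ii) Shape

Measure all $S_x^z$ at time $t$. For $0<u<1$, let $x(u)$ be the first site at which $\sum_{y\le x}n_y\ge u\nu M$. For the classical soliton centred at the origin this is $\Gamma z(u)$, where $z(u)=\operatorname{artanh}(2u-1)$.

**Theorem 2.** *For $0<u<u'<1$ there is a constant $C$ such that, for all $t$ and $0<\varepsilon\le1$,*
$$\operatorname{Prob}_t\Big\{\big|x(u')-x(u)-\Gamma\,(z(u')-z(u))\big|>\varepsilon\Gamma\Big\}\le C\sqrt{\delta_t}/\varepsilon .$$
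*Outcomes in which $x(u')$ does not exist are included in the event.*

If $S=\frac12$ or $2Sp<\pi$, a measurement at any time therefore shows a translate of the classical profile with relative accuracy $\Gamma^{-1/2}$. This order is optimal, being the shot noise already present at $t=0$. In all other cases the shape persists for $|t|\ll\Gamma^3$.

*Proof.* We may assume that $\sqrt{\delta_t}/\varepsilon$ is small. Consider first leg 1, with $j=\lceil uM\rceil$ and $k=\lceil u'M\rceil$. By (5) the event $N_1<k$ has probability $O(\Gamma^{-1})$, and we discard it. For $j\le i<k$ the numbers
$$\rho_i=1-|a_i|^2=4r\,\tfrac iM\big(1-\tfrac iM\big)$$
are bounded below. Summing over these $i$, put
$$W=\sum_i\big(y_i+1-\rho_i^{-1}\big)=x_k-x_j-\Gamma(z(u')-z(u))+O(1),\qquad V=\sum_i\frac{y_i}{\rho_i}\le C(\Gamma+|W|).$$

We use an identity of Stein's type (Stein 1972). With $\psi=\Psi_t$ we have, pointwise,
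$$\big||\sigma_i\psi|^2-|a_i|^2|\psi|^2\big|\le m(2|\psi|+m).$$
Multiply by $(y_i+1)g(W)/\rho_i$, sum over $i$ and over configurations, and shift $y_i$ by one in the first term. By (8),
$$\big|\langle Wg(W)\rangle_t-\langle V\,(g(W)-g(W-1))\rangle_t\big|\le C\sqrt{\delta_t}\,\sup_w(\Gamma+|w|)|g(w)| .$$

Take
$$g(w)=\frac{w}{\sqrt\Gamma+|w|}\cdot\frac{\Gamma}{\Gamma+|w|}.$$
Then $(\Gamma+|w|)|g|\le\Gamma$ and $(\Gamma+|w|)|g'|\le2\sqrt\Gamma$. Moreover $wg(w)\ge\frac14\min(|w|,\Gamma)$ for $|w|\ge\sqrt\Gamma$. Hence
$$\langle\min(|W|,\Gamma)\rangle_t\le C\Gamma\sqrt{\delta_t}.$$
Markov's inequality proves the theorem for the quantiles of leg 1, locally uniformly in $u,u'$.

If $\Delta\le\varepsilon'M$, then $x(u)$ lies between the quantiles of leg 1 at $u\pm\varepsilon'$, and likewise for $u'$. By (5) this condition fails with probability at most $C/(\varepsilon'\sqrt\Gamma)$. Choose $\varepsilon'$ to be a small multiple of $\varepsilon$, and apply the result for leg 1 to the pairs $(u\mp\varepsilon',u'\pm\varepsilon')$. ∎

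### (iii) Mean magnetization

**Theorem 3.** *If $g,g',g''$ are bounded, there is a constant $C$ such that for all $t$*
$$\Big|\frac1\Gamma\sum_xg\Big(\frac{x-vt}\Gamma\Big)\langle n_x\rangle_t-\nu\int g\rho\,dz\Big|\le C\Big(\frac1\Gamma+\frac{|t|\sqrt{\delta_t}}{\Gamma^2}\Big).$$

The classical solution thus describes the mean magnetization for $|t|\ll\Gamma^{5/2}$ if $S=\frac12$ or $2Sp<\pi$, and for $|t|\ll\Gamma^{15/7}$ otherwise.

*Proof.* At $t=0$ the statement compares an integral with its Riemann sum. Write $g_x=g((x-vt)/\Gamma)$, and similarly $g'_x$. The observable preserves the physical subspace. By (4), the time derivative of its expectation is
$$\frac\nu\Gamma\sum_{\text{configurations}}\ \sum_j\Big[\nu\,(g_{x_j+1}-g_{x_j})J_j-\frac v\Gamma\,g'_{x_j}|\Psi_t|^2\Big].$$
Insert (9). The leading terms cancel up to a Taylor remainder of order $\Gamma^{-3}$. Since $N_1\le C\Gamma$ and $|\lambda|\le C/\Gamma$, the other terms are bounded by
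$$C\Gamma^{-2}\big(\|m\|+\sqrt{\Gamma\langle\mathcal B_1\rangle_t}\big)\le C\Gamma^{-2}\sqrt{\delta_t}.$$
Integration in time proves the claim. ∎

### (iv) Lifetime

**Theorem 4.** *Let $S=\frac12$, and let $t=t(\Gamma)$ satisfy $\liminf t\,\Gamma^{-5/2}>0$, with no upper restriction. Then the measured centre $x(\frac12)$ obeys*
$$\frac{x(\frac12)-vt}{t\,\Gamma^{-3/2}}\ \longrightarrow\ \mathcal N(0,\Sigma^2)\quad\text{in law},\qquad\Sigma^2=\frac13+\frac1{6\sin^2(p/2)} .$$

The proof is in Appendix B. Combined with Theorem 2, it determines the mean profile at $t=\tau\Gamma^{5/2}$. As a function of $z=(x-vt)/\Gamma$, the density $\langle n_x\rangle_t$ converges weakly to
$$\int\rho(z-z')\,\frac{e^{-z'^2/(2\Sigma^2\tau^2)}}{\sqrt{2\pi}\,\Sigma\tau}\,dz'.$$
The range $|t|\ll\Gamma^{5/2}$ in Theorem 3 is therefore sharp. The mean profile flattens because the position becomes uncertain, while a single measurement still shows an intact soliton.

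## 5 Conclusions

For the soliton of the isotropic chain, the variance criterion of SM can be replaced by control of the exact evolution. The term $\Omega_1$ gives the whole limit law of the energy. The term $\Omega_2$ does not limit the lifetime of the shape. For $S=\frac12$ the covariance (2), which underlies $\Omega_1$, also fixes the spreading of the mean profile.

Our dynamical statements concern the longitudinal magnetization, and the constants are not uniform in $S$ or $p$. We have not proved the Gaussian spreading law for $S\ge1$, nor stability beyond $t\sim\Gamma^3$ when $S\ge1$ and $2Sp\ge\pi$. Anisotropic and two-dimensional models are not covered.

## Appendix A: The momentum of one leg

We prove the Proposition. For $S=\frac12$ there is nothing to show, since $T_1=T$ is conserved. Let $\psi=\Psi_t$ and $\theta=\theta_1$.

**The case $\nu p<\pi$.** Let $\mathcal W_x$ exchange legs 1 and 2 on rung $x$, and put $\mathcal W=\prod_x\mathcal W_x$. Then $T_2\psi=\mathcal WT_1\psi$ and $1-\mathcal W\le\sum_x(1-\mathcal W_x)$.

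The operator $T_1^*\mathcal W_xT_1$ exchanges two spins on neighbouring rungs. By rung symmetry, its expectation equals that of the exchange along leg 1. Therefore
$$\|(T_1-T_2)\psi\|^2\le4\langle H_1\rangle_t\le C/\Gamma .$$

The polynomial $\nu^{-1}\sum_lz_l^\nu-\prod_lz_l$ vanishes together with its gradient when all $z_l$ coincide. Consequently $\langle T_1^\nu\rangle_t=\langle T\rangle_t+O(\Gamma^{-1})$. Conservation of $T$ and (1) now give
$$\langle e^{i\nu\theta}\rangle_t=1+O(\Gamma^{-1}).\tag{10}$$

Put $U=1-\cos(p+\theta)$, $U_0=1-\cos p$ and $q=\langle1-\cos\theta\rangle_t$. Using (6) with $\lambda=(T_1-1)/M$ gives
$$MH_1\ge U-U(N_1-M)/M .$$
In the last term write $U=U_0+(U-U_0)$. Since $M/\Gamma=U_0$, equations (1), (5) and Cauchy–Schwarz yield
$$\langle U\rangle_t-U_0\le C/\Gamma+C\sqrt{q/\Gamma}.\tag{11}$$

The function $f(\theta)=U-U_0-\nu^{-1}\sin p\,\sin\nu\theta$ vanishes to second order at $\theta=0$. Because $p<\pi/\nu$, it is strictly positive at all other zeros of $1-\cos\nu\theta$. By compactness there are $c_1,c_2>0$ with
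$$f(\theta)+c_2(1-\cos\nu\theta)\ge c_1(1-\cos\theta).$$
Taking expectations and using (10) and (11), we get $q\le C/\Gamma$. Finally $|\sin\theta-\nu^{-1}\sin\nu\theta|\le C(1-\cos\theta)$, so $\langle\sin\theta\rangle_t=O(\Gamma^{-1})$ as well.

**The general case.** We compare $T_1$ with a transfer matrix that is almost conserved (see Faddeev 1996 for the formalism). Introduce an auxiliary spin $\frac12$ with Pauli matrices $\vec\tau$. For $0<\mu\le1$ put
$$L_x=1-\frac\mu2+\frac\mu\nu\,\vec\tau\cdot\vec S_x,\qquad A_\mu=\langle\uparrow|L_{-K}\cdots L_K|\uparrow\rangle .$$
The operator $L_x$ is the compression of $(1-\mu)+\mu\Pi$, where $\Pi$ exchanges the auxiliary spin with the spin of leg 1 at $x$. So $\|L_x\|\le1$.

Matrix elements of $A_\mu$ between states with finitely supported magnons do not depend on $K$ for large $K$. They define a contraction that conserves $N$. By density it suffices to prove the two estimates below for such states.

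Put $\vec D=\vec S_{x+1}-\vec S_x$. Since $[h_x,\vec D]=2i\,\vec S_x\times\vec S_{x+1}$,
$$[h_x,L_xL_{x+1}]=\frac{\mu^2}{2\nu^2}\,\vec\tau\cdot[h_x,[h_x,\vec D]].$$
The vector operator $\vec D$ is odd under exchange of the two sites. It therefore maps the kernel of $h_x$, of total spin $2S$, to total spin $2S-1$, where $h_x=\nu$. Hence the self-adjoint operator $\vec w_x=[h_x,[h_x,\vec D]]-\nu^2\vec D$ vanishes on that kernel, and
$$[h_x,L_xL_{x+1}]=\frac{\nu\mu}2(L_{x+1}-L_x)+\frac{\mu^2}{2\nu^2}\,\vec\tau\cdot\vec w_x .$$

The first term telescopes as in Sutherland's (1970) argument, and the two boundary terms have equal expectations. The second is supported on the range of $h_x$ on both sides, and $h_x$ commutes with the remaining factors $L_y$. Thus
$$|\langle[H,A_\mu]\rangle|\le C\mu^2\langle H\rangle.\tag{12}$$

Next, let $\Lambda\subset\mathbb Z$ contain each site independently with probability $\mu$. Let $T_\Lambda$ move each spin of leg 1 in $\Lambda$ to the preceding site of $\Lambda$. Expanding the product shows that $\langle A_\mu\rangle=\mathbb E\langle T_\Lambda\rangle$. In particular $\langle A_1\rangle=\langle T_1\rangle$, and
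$$\partial_\mu\langle A_\mu\rangle=\sum_x\mathbb E\,\langle T_{\Lambda\cup\{x\}}-T_{\Lambda\setminus\{x\}}\rangle .$$

Suppose $x\notin\Lambda$ has neighbours $x_-<x<x_+$ in $\Lambda$. Let $\pi_{xy}$ denote the singlet projector on leg 1. Then
$$T_{\Lambda\cup\{x\}}-T_\Lambda=-2T_\Lambda\pi_{xx_+}=-2\pi_{x_-x}T_\Lambda=-2\pi_{x_-x}T_\Lambda\pi_{xx_+}.$$
Its expectation is at most $\langle\pi_{x_-x}\rangle+\langle\pi_{xx_+}\rangle$ in modulus.

A transposition over distance $k$ is a product of adjacent transpositions, each used at most twice. The triangle and Cauchy–Schwarz inequalities then give $\sum_x\langle\pi_{x,x+k}\rangle\le4k^2\langle H_1\rangle$. The distances $|x_\pm-x|$ are geometric, with second moment at most $2/\mu^2$. Hence $|\partial_\mu\langle A_\mu\rangle|\le16\mu^{-2}\langle H_1\rangle$, and
$$|\langle A_\mu-T_1\rangle|\le16\mu^{-1}\langle H_1\rangle.\tag{13}$$

Equations (12) and (13) give $|\langle T_1\rangle_t-\langle T_1\rangle_0|\le C(\mu^{-1}+|t|\mu^2)/\Gamma$. The choice $\mu=(1+|t|)^{-1/3}$ completes the proof. ∎

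## Appendix B: The position of the soliton

Here $S=\frac12$. In each sector of fixed $N$ we Fourier transform in $x_1$, so that $T=e^{iP}$ and $x_1=i\partial_P$. Let $\psi=\chi(P)\Psi$, where $\chi$ is smooth, equals one near $p$, and is supported away from $P=0$. Then $\|\psi-\Psi\|\to0$. All estimates below refer to $P\in\operatorname{supp}\chi$.

We now use (6) with $\lambda=(e^{iP}-1)/N$ and $a_j=e^{iP}-j\lambda$. Then $b_0=b_N=0$ and $\sum_jd_j=0$. The operator $\mathcal B_1$ becomes the conserved quantity
$$R=H-\frac{1-\cos P}N.$$

Put $G=1+2N^2R$ and $\|\phi\|_G^2=\langle\phi,G\phi\rangle$. This choice of $\lambda$ minimizes (6), so (7) gives $\|\psi\|_G\le C$. For any $\phi$, the three quantities
$$N^2\sum_j\|d_j\phi\|^2,\qquad\sum_j\|b_j\phi\|^2,\qquad N\big\|\max_j|b_j\phi|\big\|^2\tag{14}$$
are at most $\|\phi\|_G^2$.

Let $X=\sum_jf_jx_j$ be the average of $x_j$ over $N/4<j\le3N/4$, and put $\hat v=\sin P/N$. For small $\eta>0$ let $I=\{j:\eta N\le j\le(1-\eta)N\}$ and $Y=N+\sum_{j\in I}y_j$. Constants written $C$ do not depend on $\eta$.

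**Lemma.** *There is a symmetric operator $\mathcal C$, commuting with $P$ and $N$ and changing $Y$ by at most one, with the following properties.*

*(a) With $Q=X+\mathcal C$, the operator $\mathcal E=i[H,Q]-\hat v=i[R,Q]$ is bounded, commutes with $P$, and satisfies*
$$\|G^{-1/2}\mathcal EG^{-1/2}\|\le C\sqrt\eta\,\Gamma^{-3/2}+C_\eta\Gamma^{-2}.$$

*(b) We have $\|\mathcal C\phi\|\le C_\eta\|Y\phi\|$. For each fixed $B$, also $\|\mathbf 1_{Y\le B\Gamma}\,\mathcal C\phi\|\le C_{\eta,B}\sqrt\Gamma\,\|\phi\|_G$.*

*Proof.* (a) Summing the currents with weights $f_j$, and using $b_j=\sum_{k>j}d_k$, we get
$$i[H,X]=\hat v+\operatorname{Im}\sum_k\alpha_kd_k+\operatorname{Im}\sum_jf_jb_j^*d_j,\qquad\alpha_k=f_k\bar a_k-\bar\lambda\sum_{j<k}f_j .$$
By (14), the form of the last operator is at most $CN^{-2}\|\phi\|_G^2$. The coefficients $\alpha_k$ are $O(1/N)$. Since $\sum_kd_k=0$, we may subtract their mean and assume $\sum_k\alpha_k=0$. The purpose of $\mathcal C$ is to cancel this linear term.

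On a single gap let $K=(y+1)\sigma$. The operators $K$, $K^*$ and $2y+1$ span a representation of $su(1,1)$, and
$$[K,\sigma]=-\sigma^2,\qquad[K,\sigma^*]=1,\qquad[y,\sigma]=-\sigma .$$
Define
$$F_j=K_j-a_j(2y_j+1)+a_j^2K_j^*=(y_j+1-a_jK_j^*)\,b_j .$$
With $\rho_j=1-|a_j|^2$, these relations give $[F_j,\sigma_j]=-b_j^2$ and $[F_j,\sigma_j^*]=(\rho_j-a_jb_j^*)^2$. Therefore
$$2[F_j,H]=(\rho_j-a_jb_j^*)^2(d_{j+1}-d_j)-(d_{j+1}-d_j)^*\,b_j^2.\tag{15}$$

Let $\xi_j$ be a piecewise linear cutoff that vanishes outside $I$ and equals one for $2\eta N\le j\le(1-2\eta)N$. On $I$ we have $\rho_j\ge c\eta$. Set
$$\beta_j=\xi_j\sum_{k\le j}\alpha_k,\qquad Z=\sum_{j\in I}\beta_j\rho_j^{-2}F_j,\qquad\mathcal C=Z+Z^*.$$
Then $i[H,\mathcal C]=2\operatorname{Im}[Z,H]$. By (15), the part of $\mathcal E$ linear in the $b_j$ is
$$\operatorname{Im}\sum_k(\alpha_k+\beta_{k-1}-\beta_k)\,d_k .$$
These coefficients vanish except for $O(\eta N)$ indices near the two ends, where they are $O(1/N)$. By (14) the form of this part is at most $C\sqrt\eta\,N^{-3/2}\|\phi\|_G^2$.

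The remaining terms from (15) have the form $\sum_jU_j^*(d_{j+1}-d_j)$, or its adjoint. Each $U_j$ is a polynomial in $b_j$ without constant term. Its coefficients are bounded by $C_\eta$ and change by at most $C_\eta/N$ from one index to the next. The $b_j$ are bounded and commute, so
$$\|(U_{j-1}-U_j)\phi\|\le C_\eta\big(\|d_j\phi\|+N^{-1}\|b_j\phi\|\big).$$
Summation by parts and (14) bound these forms by $C_\eta N^{-2}\|\phi\|_G^2$. This proves (a).

(b) The kernel of $\mathcal C$ in the gap variables has absolute row and column sums at most $C_\eta Y$. Schur's test gives the first bound.

For the second, replace $\phi$ by $\phi'=\vartheta(Y/\Gamma)\phi$, where $\vartheta$ is a Lipschitz cutoff equal to one on $[0,B+1]$ and zero beyond $B+2$. This does not change the left side. By (14), the function $m'=\max_{j\in I}|b_j\phi'|$ satisfies $\|m'\|\le C\Gamma^{-1/2}\|\phi\|_G$. The factorized form of $F_j$ gives
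$$|Z\phi'(y)|\le C_\eta\sum_{j\in I}\big[(y_j+1)\,m'(y)+y_j\,m'(y-e_j)\big].$$
Since $m'$ is supported in $Y\le(B+2)\Gamma$, Schur's test yields $\|Z\phi'\|\le C_{\eta,B}\Gamma\|m'\|$.

Finally, $\|Z^*\phi'\|^2=\|Z\phi'\|^2+\langle\phi',[Z,Z^*]\phi'\rangle$. The commutator is a linear combination of $K_j,K_j^*,2y_j+1$ with bounded coefficients. Its expectation is therefore at most $C_{\eta,B}\Gamma\|\phi\|^2$. ∎

**Proof of Theorem 4.** Fix a small $\epsilon>0$ and put $\eta=\epsilon^3$. Terms $o(\cdot)$ refer to $\Gamma\to\infty$ at fixed $\epsilon$. The operators $H$ and $R$ are bounded and of finite range, so all vectors below lie in the domain of $\sum_j|x_j|$.

By Theorem 2 we can choose $B$ so that $Y\le(B-1)\Gamma$ with probability tending to one, uniformly in $t$. The same theorem, monotonicity of $x_j$ and $z(1-u)=-z(u)$ give $X-x(\frac12)=o(\Gamma)$ in probability, again uniformly in $t$. It therefore suffices to find the law of $X$.

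At $t=0$, the law of large numbers gives $X/\Gamma\to0$ in probability. Both $|X|$ and $Y$ are at most $C_\eta(\Gamma+\Gamma^{-1}\sum_x|x|n_x)$, whose fourth moment in $\Psi$ is $O(\Gamma^4)$. Hence $\|X\psi\|=o(\Gamma)$. Splitting $\mathcal C\psi$ at $Y=B\Gamma$ and using (b) gives $\|\mathcal C\psi\|=o(\Gamma)$ as well.

Let $\psi^\epsilon=(1+\epsilon G)^{-1}\psi$. Then
$$\|\psi^\epsilon-\psi\|\le C\sqrt\epsilon,\qquad\|G^{3/2}\psi^\epsilon\|\le C/\epsilon .$$
Since $[Q,G]=2iN^2\mathcal E$, part (a) and the resolvent identity give
$$\|Q\psi^\epsilon\|\le\|Q\psi\|+C_\eta\sqrt\Gamma=o(\Gamma).$$

The Heisenberg equation reads
$$e^{itH}Qe^{-itH}=Q+t\hat v+\int_0^te^{isR}\mathcal Ee^{-isR}\,ds .$$
Write $\mathcal E=G^{-1}\mathcal EG+[G,G^{-1}\mathcal E]$. The commutator contributes a total derivative in $s$. Applied to $\psi^\epsilon$, the integral therefore has norm at most
$$C(t+\Gamma^2)\,\|G^{-1/2}\mathcal EG^{-1/2}\|\,\|G^{3/2}\psi^\epsilon\|.$$

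Put $\phi=\mathbf 1_{Y\le B\Gamma}\,e^{-itH}\psi^\epsilon$. The indicator commutes with $X$ and $\hat v$. Using (a), (b) and $t\Gamma^{-3/2}\ge c\Gamma$, we conclude that
$$\|\phi-\Psi_t\|\le C\sqrt\epsilon+o(1),\qquad\|(X-t\hat v)\phi\|\le\big(C\sqrt\epsilon+o(1)\big)\,t\,\Gamma^{-3/2}.$$

Let $\kappa=k\Gamma^{3/2}/t$ with $k$ fixed. Since $[X,\hat v]=i\cos P/N$ commutes with $\hat v$, Duhamel's formula gives
$$\|(e^{i\kappa X}-e^{i\kappa t\hat v})\phi\|\le|\kappa|\,\|(X-t\hat v)\phi\|+C\kappa^2t/\Gamma .$$
The last term is $O(\Gamma^2/t)=o(1)$. Let $\Gamma\to\infty$ and then $\epsilon\to0$. Because $\hat v$ is conserved,
$$\langle e^{i\kappa(X-vt)}\rangle_t-\langle e^{ik\Gamma^{3/2}(\hat v-v)}\rangle_0\longrightarrow0 .$$

It remains to linearize $\hat v=\sin P/N$ at $(p,M)$. By (2), $\Gamma^{3/2}(\hat v-v)$ converges to a centred Gaussian of variance
$$\frac1{4r^2}\Big[2\cos^2p-\frac{\cos p\,\sin^2p}{r}+\frac{\sin^2p}{4r^2}\Big(2r-\frac43r^2\Big)\Big]=\frac13+\frac1{6r}.$$
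This is $\Sigma^2$. ∎
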